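\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dmax}{d_{\max}}

\title{Unsplittable Cost Flows by Paying for the Rounding Error in Advance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that fractional single-source flows can be made unsplittable while changing each arc load by at most $\alpha$ times the maximum demand. Swamy, Traub, Vargas Koch, and Zenklusen showed that this can then be done at no increase in cost, with $2\alpha$ in place of $\alpha$. The known proofs round an optimal solution of an auxiliary linear program and extract the cost bound from its optimality, either by duality or by a perturbation argument.

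We give a proof that needs neither. Before rounding, we subtract from the flow the most expensive error that the rounding could make. The cost bound then follows because the actual error is one of the candidates. The argument works for general polyhedra, and it also yields the known cost-violation tradeoff and the known bound for weighted ring loading.
\end{abstract}

\section{Introduction}\label{sec:intro}

A flow is unsplittable if each of its commodities travels on one path. The usual way to find such a flow is to round a fractional one, and a basic question is how much the arc loads and the cost have to change in the process.

A \emph{single-source unsplittable flow (SSUF) network} $G=(V,A,s,T,d)$ consists of a digraph $(V,A)$, a source $s$, and sinks $T\subseteq V\setminus\{s\}$ with demands $d_t>0$. (Sinks without demand affect neither loads nor costs, so we omit them.) Let $\dmax=\max_{t\in T}d_t$. We write $Q_G$ for the set of \emph{fractional flows}, that is, of vectors $x\in\R^A_{\ge0}$ with net inflow $d_t$ at each sink $t$ and net inflow zero at all other vertices except $s$. An \emph{unsplittable flow} $\mathcal P=(P_t)_{t\in T}$ consists of an $s$-$t$ path for each sink. Its load vector $f^{\mathcal P}\in Q_G$ is given by $f^{\mathcal P}(a)=\sum_{t:\,a\in P_t}d_t$. In statements about running time, all data are rational.

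Dinitz, Garg, and Goemans~\cite{DGG99} proved that every $x\in Q_G$ can be rounded to an unsplittable flow with $f^{\mathcal P}(a)\le x(a)+\dmax$ on all arcs. Goemans conjectured that, for nonnegative arc costs $c$, one can also achieve $c^Tf^{\mathcal P}\le c^Tx$. Morell and Skutella proposed a strengthening that does not mention costs.

\begin{conjecture}[\cite{MS22}]\label{conj:MS}
Given an acyclic SSUF network $G$ and $x\in Q_G$, an unsplittable flow $\mathcal P$ with $\|f^{\mathcal P}-x\|_\infty\le\dmax$ can be found in polynomial time.
\end{conjecture}

The main theorem of Swamy, Traub, Vargas Koch, and Zenklusen~\cite[Theorem~1.6]{STVZ25} says that Conjecture~\ref{conj:MS} implies its own cost-preserving version, with error $2\dmax$. Both conjectures have since been refuted, that of Goemans by Rybin (see~\cite{RHQ26}) and Conjecture~\ref{conj:MS} by B\'erczi, Liu, Reis, and Tarnawski~\cite{BLRT26}. Read literally, the implication is therefore now vacuous. The reduction behind it is not: it applies to any error bound and to restricted classes of networks, and to our knowledge an error of $O(\dmax)$ remains possible in general. We prove it in this form, without using the counterexamples.

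\begin{theorem}[\cite{STVZ25}]\label{thm:main}
Let $\alpha\ge0$, and let $\mathcal G$ be a class of acyclic SSUF networks closed under deleting arcs. Suppose that, given $G\in\mathcal G$ and $y\in Q_G$, an unsplittable flow $\mathcal P$ with $\|f^{\mathcal P}-y\|_\infty\le\alpha\dmax$ can be found in polynomial time. Then, given $G\in\mathcal G$, $x\in Q_G$, and $c\in\R^A$, one can find in polynomial time an unsplittable flow $\mathcal P$ with
\begin{itemize}
\item $c^Tf^{\mathcal P}\le c^Tx$, and
\item $x(a)-2\alpha\dmax\le f^{\mathcal P}(a)\le x(a)+2\alpha\dmax$ for all $a\in A$.
\end{itemize}
\end{theorem}

Theorem~1.6 of~\cite{STVZ25} is the case where $\alpha=1$ and $\mathcal G$ contains all acyclic networks.

Our contribution is the proof, which for flows goes as follows. Rounding a flow within its support changes it by a signed circulation that lives on this support and has absolute value at most $\alpha\dmax$ on every arc. Take the most expensive such circulation, and subtract it from the flow at unit rate. Whenever an arc runs empty, delete it and recompute the circulation. At time $1$, round. Each of the two phases changes a load by at most $\alpha\dmax$. Since the support has only shrunk, the actual rounding error was a candidate at every moment, so it costs no more than what has been subtracted.

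The plan of first moving the fractional point and then rounding it within its face is due to Linhares and Swamy~\cite{LS18}, and~\cite{STVZ25} follows it as well. Both papers move to a cheapest point near $x$, and their work lies in turning the optimality of this point into a bound on the cost of its rounding. Linhares and Swamy use Lagrangian duality. The proof in~\cite{STVZ25}, the simplest one we know of, pushes the optimum slightly away from its rounding and then contracts the result towards $x$ to obtain a feasible competitor. We move to a different point, for which this step disappears: there are no multipliers, no perturbation, and no competitor to construct. The simplification is in the proof and not in the running time. We solve up to $|A|+1$ minimum-cost circulation problems where~\cite{STVZ25} solves one linear program. In both cases the rounding algorithm is called once.

The argument also gives the second application in~\cite{STVZ25}. In the \emph{ring loading problem}, commodities $i\in[k]$ with demands $d_i>0$ have to be routed between given pairs of vertices of an undirected cycle $(V,E)$. A \emph{routing} $p\in[0,1]^k$ specifies the fraction of each demand that goes clockwise, and $\ell(p)\in\R^E$ denotes the resulting edge loads.

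\begin{theorem}[\cite{STVZ25}]\label{thm:ring}
Given a ring loading instance, costs $c\in\R^E_{\ge0}$, and a routing $p$, one can find in polynomial time an unsplittable routing $z\in\{0,1\}^k$ with
\begin{itemize}
\item $c^T\ell(z)\le c^T\ell(p)$, and
\item $\ell(z)_e\le\ell(p)_e+\frac{13}{5}\dmax$ for all $e\in E$.
\end{itemize}
\end{theorem}

\subsection{Further related work}

The ingredients of our procedure are familiar. Walking until a constraint becomes tight and continuing inside the smaller face is the mechanism of the algorithmic Carath\'eodory theorem~\cite{GLS88} and of the Beck--Fiala theorem~\cite{BF81}. Following an optimal direction for one unit of time is the scheme of the continuous greedy algorithm~\cite{CCPV11}. We are not aware of an earlier use of such a walk to prepay the cost of a rounding error.

Traub, Vargas Koch, and Zenklusen~\cite{TVZ24} obtained cost-preserving rounding with error $2\dmax$ for planar networks. They use a discrepancy argument, as in~\cite{BRS22}, that repeatedly rounds half-integral solutions. B\'erczi et al.~\cite{BLRT26} apply the reduction of~\cite{STVZ25} to prefix-constrained matroid bases. Blauth and Zenklusen~\cite{BZ26} use Lagrangian duality to preserve costs under multiplicative error bounds, a setting that we do not treat.

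\subsection{Organization of the paper}

Section~\ref{sec:approach} contains the argument for general polyhedra, followed by the cost-violation tradeoff and a remark on the algorithm of~\cite{STVZ25}. Section~\ref{sec:applications} derives Theorems~\ref{thm:main} and~\ref{thm:ring}.

\section{Our approach}\label{sec:approach}

Let $N$ be a finite set, and let $Q\subseteq\R^N$ be a polyhedron described by finitely many constraints $g^Ty\le h$, where an equation counts as two constraints. For $y\in Q$, consider the linear space
\[
L(y)=\{r\in\R^N\colon g^Tr=0\text{ for every constraint }g^Ty\le h\text{ that is tight at }y\}.
\]
A point $z\in Q$ lies on the minimal face containing $y$ exactly if $z-y\in L(y)$. For example, if $Q=Q_G$, then $L(y)$ consists of the signed circulations that vanish on all arcs with $y(a)=0$.

\begin{definition}[\cite{LS18,STVZ25}]
Let $Z\subseteq Q$, and let $R\subseteq\R^N$ be convex with $0\in R$. A \emph{face-preserving rounding algorithm (FPRA) with error body $R$} maps each $y\in Q$ to some $z\in Z$ with $z-y\in R\cap L(y)$.
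\end{definition}

Thus $R\cap L(y)$ contains every error that the FPRA can make at $y$. Given $x\in Q$ and $c\in\R^N$, Algorithm~\ref{alg:walk} keeps subtracting the most expensive element of this set. We assume that the maxima in line~\ref{line:max} are attained. This holds if $R$ is compact, as it is in both applications.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Paying for the rounding error in advance.}\label{alg:walk}
$y\gets x$ and $\theta\gets1$.\;
\While{$\theta>0$}{
Choose $r\in R\cap L(y)$ maximizing $c^Tr$.\label{line:max}\;
Let $\tau$ be the largest number in $[0,\theta]$ with $y-\tau r\in Q$.\;
$y\gets y-\tau r$ and $\theta\gets\theta-\tau$.\;
}
\Return the point $z$ obtained by applying the FPRA to $y$.\;
\end{algorithm}

\begin{theorem}\label{thm:general}
Algorithm~\ref{alg:walk} stops after at most $|N|+1$ iterations and returns $z\in Z$ with
\begin{itemize}
\item $c^Tz\le c^Tx$, and
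\item $z-x\in R-R=\{r-r'\colon r,r'\in R\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $r\in L(y)$, tight constraints stay tight, so the space $L(y)$ can only shrink. Every step but the last is stopped by a constraint with $g^Tr\ne0$ becoming tight, which lowers the dimension of $L(y)$. This bounds the number of iterations.

Let $r_i$ and $\tau_i$ be the choices in iteration $i$, and let $y$ be the final point. Then $x-y=\sum_i\tau_ir_i$ with $\sum_i\tau_i=1$. Hence $x-y\in R$, and $z-x=(z-y)-(x-y)\in R-R$. The error $z-y$ lies in $R\cap L(y)$, so it was a candidate in line~\ref{line:max} in every iteration. Therefore
\[
c^T(z-y)\le\sum_i\tau_i\,c^Tr_i=c^T(x-y).\qedhere
\]
\end{proof}

If $Q$ and $R$ are given by rational inequality systems and $R$ is bounded, the loop runs in polynomial time. Indeed, each $r_i$ can be chosen as a vertex of $R\cap L(y)$, a polytope whose description uses only rows of the input. The step lengths $\tau_i$ then have polynomial encoding length too, because they solve the nonsingular triangular system formed by the stopping constraints and $\sum_i\tau_i=1$.

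\subsection{Trading cost against violation}\label{sec:tradeoff}

Stopping the walk early gives the tradeoff of~\cite[Corollary~2.3]{STVZ25}.

\begin{corollary}\label{cor:tradeoff}
Let $Q\subseteq\R^N_{\ge0}$, $c\in\R^N_{\ge0}$, and $\lambda\in(0,1]$. If Algorithm~\ref{alg:walk} is started with $\theta=\lambda$, then
\begin{itemize}
\item $c^Tz\le\frac1\lambda c^Tx$, and
\item $z-x\in R-\lambda R$.
\end{itemize}
\end{corollary}

\begin{proof}
Now $\sum_i\tau_i=\lambda$, so the proof of Theorem~\ref{thm:general} gives
\begin{equation}\label{eq:key}
x-y\in\lambda R\qquad\text{and}\qquad\lambda\,c^T(z-y)\le c^T(x-y).
\end{equation}
The first relation implies $z-x\in R-\lambda R$. The second implies $\lambda c^Tz\le c^Tx-(1-\lambda)c^Ty\le c^Tx$.
\end{proof}

\subsection{The original algorithm}

Theorem~2.2 and Corollary~2.3 of~\cite{STVZ25} are phrased for the algorithm of that paper, and they allow any convex $R\ni0$ for which its auxiliary program has an optimum. To cover these statements verbatim, we record that this algorithm also satisfies~\eqref{eq:key}, from which both follow as above (Theorem~2.2 is the case $\lambda=1$). Unlike the proof of Theorem~\ref{thm:general}, the next proof is only a condensed form of the perturbation argument in~\cite{STVZ25}. Nothing else in this paper depends on it.

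\begin{proposition}
Let $\lambda\in(0,1]$, let $y$ minimize $c^Ty$ over $Q\cap(x-\lambda R)$, and let $z$ be the output of the FPRA on $y$. Then~\eqref{eq:key} holds.
\end{proposition}

\begin{proof}
The point $w=x-\lambda(z-y)$ lies in $x-\lambda R$. It satisfies each constraint of $Q$ that is tight at $y$, because $x$ does and $z-y\in L(y)$. So an initial piece of the segment from $y$ to $w$ lies in $Q\cap(x-\lambda R)$. Hence $c^Ty\le c^Tw$, which is the inequality in~\eqref{eq:key}.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to exhibit an FPRA for each of the two problems.

\subsection{Single-source unsplittable flows}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=Q_G$, let $Z$ be the set of load vectors of unsplittable flows, and let $R=[-\alpha\dmax,\alpha\dmax]^A$. To round $y\in Q_G$, delete the arcs with $y(a)=0$ and run the assumed algorithm on the remaining network. The error $f^{\mathcal P}-y$ lies in $R$ and is a signed circulation that vanishes on the deleted arcs. So this is a polynomial-time FPRA with error body $R$. Since $R-R=[-2\alpha\dmax,2\alpha\dmax]^A$, Theorem~\ref{thm:general} shows that the paths $\mathcal P$ found in the last line of Algorithm~\ref{alg:walk} are as required.
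\end{proof}

Here line~\ref{line:max} is a minimum-cost circulation problem on the current support. For $c\ge0$ and $\lambda\in(0,1]$, Corollary~\ref{cor:tradeoff} with the same FPRA gives cost at most $\frac1\lambda c^Tx$ and error at most $(1+\lambda)\alpha\dmax$.

\subsection{The ring loading problem}

As in~\cite{STVZ25}, the cost-oblivious input is D\"aubel's theorem~\cite{Dau22}: any routing can be turned, in polynomial time, into an unsplittable one while raising each edge load by at most $\frac{13}{10}\dmax$. The uncrossing step and the use of opposite edges below go back to Schrijver, Seymour, and Winkler~\cite{SSW98} and are also used in~\cite{STVZ25}. We work with routings instead of load vectors, so that $Q$ is a cube.

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Suppose that two split commodities have edge-disjoint paths $P$ and $P'$, one each. Shift equal amounts of their flow onto $P$ and $P'$ until one of them is no longer split. The loads on $P\cup P'$ stay the same and no other load increases, so the cost does not increase either. After at most $k$ such steps, we may assume that the set $I$ of commodities split by $p$ contains no such pair. If $I=\emptyset$, we are done.

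Otherwise, the endpoints of any two commodities in $I$ are distinct and alternate around the cycle. These endpoints cut the cycle into $2|I|$ segments, and each path of a commodity in $I$ consists of $|I|$ consecutive segments. Hence, for edges $e$ and $e'$ in opposite segments, each such path contains exactly one of them. Rerouting commodities in $I$ thus changes the loads of $e$ and $e'$ by opposite amounts. In particular, if it raises no load by more than $\frac{13}{10}\dmax$, then it lowers no load by more than that.

Write $\ell(y)=\ell(0)+My$, and let
\[
Q=\{y\in[0,1]^k\colon y_i=p_i\text{ for }i\notin I\},\qquad
R=\{r\in[-1,1]^k\colon\|Mr\|_\infty\le\tfrac{13}{10}\dmax\},
\]
and $Z=Q\cap\{0,1\}^k$. To round $y\in Q$, keep its integral coordinates and apply D\"aubel's theorem to the other commodities. By the previous paragraph, this is an FPRA with error body $R$. Theorem~\ref{thm:general}, applied to the point $p$ and the cost vector $M^Tc$, yields $z\in\{0,1\}^k$ with $c^T\ell(z)\le c^T\ell(p)$ and $\|\ell(z)-\ell(p)\|_\infty\le\frac{13}{5}\dmax$.
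\end{proof}

\end{document}
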